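# A SHORT PROOF OF THE UNIQUENESS OF NON-INTEGRAL TOROIDAL SURGERY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Gordon, Wu and Zhang proved that a hyperbolic knot in $S^3$ has at most one non-integral toroidal surgery. We give a shorter proof, based on the bigon faces of the intersection graphs and a congruence modulo 3.

Let $M$ be the exterior of a hyperbolic knot $K\subset S^3$, and let $\mu,\lambda\in H_1(\partial M)$ be a meridian and a preferred longitude. For coprime integers $m$ and $n$ with $n>0$, write $M(m/n)$ for the Dehn filling of $M$ along $m\mu+n\lambda$. This surgery is *non-integral* if $n\ge 2$, and *toroidal* if $M(m/n)$ contains an incompressible torus. Gordon and Luecke [GL1, GL2] proved that a surgery with both properties has $n=2$. Building on their work, Gordon, Wu and Zhang [GWZ] obtained the following theorem.

**Theorem 1.** *A hyperbolic knot in $S^3$ has at most one non-integral toroidal surgery slope.*

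Eudave-Muñoz [EM] constructed infinitely many hyperbolic knots having such a slope, and Gordon and Luecke later showed that there are no others [GL3]. Theorem 1 can also be read off from Gordon and Wu's classification of pairs of toroidal surgeries at distance at least 4 [GW, Theorem 24.4]. Both classifications are much harder than Theorem 1, and we use neither.

The proof in [GWZ] first reduces to slopes at distance 4, using Gordon's classification of toroidal fillings at distance greater than 5 [Go] and Thurston's analysis of the figure eight knot. It then lists the possible intersection graphs of two punctured tori and excludes them in turn. For the last pair of graphs it determines the correspondence between their edges and finds 3-torsion in the homology of a submanifold of $S^3$.

We keep the graphs of [GWZ], and their idea of exploiting the odd numerators of the slopes. However, we need no prior bound on the distance, no list of graphs and no edge-by-edge correspondence. One observation about bigons, applied in Lemmas 3 and 4, forces the distance to be 4 and determines both graphs. The Möbius band associated with an S-cycle then gives an identity of linking numbers (Lemma 6), and exchanging the two tori in that identity finishes the proof. The Möbius band construction is standard. Lemma 3 is a relative of the familiar argument that builds a Klein bottle from two S-cycles (see [GW]).

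Our one substantial input is the result from which [GWZ] also starts.

> **Gordon–Luecke** ([GL1, GL2]; see [GL1, Theorem 1.2]). *If $n\ge2$ and $M(m/n)$ is toroidal, then $n=2$, and $M(m/n)$ contains an incompressible torus that meets $M$ in an incompressible, $\partial$-incompressible, twice punctured torus with boundary slope $m/2$.*

Suppose, then, that $m_1/2$ and $m_2/2$ are distinct toroidal slopes. Let $\widehat T_i\subset M(m_i/2)$ be such a torus, and put $T_i=\widehat T_i\cap M$ and $r_i=m_i\mu+2\lambda$. Throughout, $\{i,j\}=\{1,2\}$. Since $m_1$ and $m_2$ are odd, the distance $\Delta=2|m_1-m_2|$ between the slopes is a positive multiple of 4. We identify $H_1(M)$ with $\mathbf Z$ by $\mu\mapsto1$, so that $r_i\mapsto m_i$.

The group $H_1(M(m_i/2))$ is finite, so $T_i$ separates $M$. An orientation of $T_i$ therefore induces opposite directions on its two boundary curves. We call the direction of $r_i$ the *positive* direction on either curve.

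Give $\partial M$ a flat metric, and isotope each $T_i$ so that $\partial T_i$ consists of two geodesics cutting $\partial M$ into annuli of equal width. Then $\partial T_j$ divides each component of $\partial T_i$ into $2\Delta$ segments of equal length. Keeping the boundaries fixed, make $T_1$ and $T_2$ transverse with as few components of intersection as possible. By the usual innermost disk and outermost arc arguments, no circle of $T_1\cap T_2$ bounds a disk in either surface, and no arc is boundary parallel in either.

Following [CGLS], let $\Gamma_i$ be the graph in $\widehat T_i$ whose vertices are the two disks of $\widehat T_i-\operatorname{int}T_i$ and whose edges are the arcs of $T_1\cap T_2$. The segments of $\partial T_i$ just described are the *corners* of $\Gamma_i$. Each corner spans one of the two annuli into which $\partial T_j$ cuts $\partial M$, and consecutive corners span different annuli. The *label* of an edge endpoint in $\Gamma_i$ is the component of $\partial T_j$ containing it, so labels alternate around each vertex. Two edges are *parallel* in $\Gamma_i$ if, together with two arcs of $\partial T_i$, they bound a disk in $T_i$. The first lemma collects standard facts, which are also used in [GWZ].

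**Lemma 2.** (1) *Each edge is a loop in exactly one of the two graphs. Thus a loop has different labels at its two ends, and a non-loop edge has the same label at both.*

(2) *No two edges are parallel in both graphs.*

(3) *The two vertices of $\Gamma_i$ carry the same number $p_i$ of loops, and $p_1+p_2=\Delta$. The loops at each vertex are mutually parallel. If $p_i>0$, the loops cut $T_i$ into disks and two annuli, the **loop complement annuli**. Each of these annuli contains $0$, $2$ or $4$ non-loop edges.*

*Proof.* (1) The two ends of an edge have opposite signs as intersection points of the oriented boundaries of $T_1$ and $T_2$. Changing the component of either boundary reverses the sign. So exactly one of the two components changes from one end to the other.

(2) By the elementary Lemma 2.1 of [Go], two edges parallel in both graphs would force $M$ to be cabled. This is impossible because $M$ is hyperbolic.

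(3) Both vertices have valency $2\Delta$, so they carry equally many loops. There are $2\Delta$ edges, so (1) gives $p_1+p_2=\Delta$. If a loop bounded a disk in $\widehat T_i$, then either it or a loop at the other vertex would be boundary parallel in $T_i$. Hence all loops are essential in $\widehat T_i$. The loops at one vertex lie in the annulus complementary to a loop at the other, so they are mutually parallel, and they cut up $T_i$ as stated.

Each boundary circle of a loop complement annulus consists of a loop and an arc of $\partial T_i$. The ends of the loop have different labels, so the annulus contains an even number of non-loop edges. These fall into at most two parallel families. Two edges in one family cannot have the same label, since they would then be loops at one vertex of $\Gamma_j$, contrary to (2). So each family has at most two edges. □

A *bigon* is a disk face with two edges and two corners. It is an *S-disk* if its edges are loops. Let $D$ be a bigon of $\Gamma_i$, with edges $e$ and $e'$. Its interior misses $T_j$, so its corners span the same annulus of $\partial M$. They cut this annulus into two pieces, which we call the *rectangles* of $D$. If $R$ is one of these, and $a,b\subset\partial T_j$ are its other two sides, then modulo 2

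$$e+e'+a+b=\partial(D+R)\sim0. \tag{$*$}$$

Here $\sim$ denotes homology in $M$ with $\mathbf Z_2$ coefficients. On the other hand, $m_j$ is odd, so **neither component of $\partial T_j$ is null-homologous modulo 2**. The next two lemmas come from comparing these facts.

**Lemma 3.** *If two S-disks of $\Gamma_i$ have no edge in common, then two of their four edges are parallel in $\Gamma_j$.*

*Proof.* Suppose not. The four edges run between the two components $\partial_1,\partial_2$ of $\partial T_j$, to which we give the boundary orientation. By Euler characteristic, the subgraph formed by any three of the edges has a disk face in $\widehat T_j$. If these three met $\partial_1$ and $\partial_2$ in opposite cyclic orders, that face would have only two edges, and they would be parallel. We can therefore number the four edges $e_1,\dots,e_4$ so that they meet both $\partial_1$ and $\partial_2$ in this cyclic order.

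Let $a_k\subset\partial_1$ and $b_k\subset\partial_2$ be the arcs running from $e_k$ to $e_{k+1}$, with indices modulo 4. The four edges cut $T_j$ into two disks, and the boundary of one of them gives

$$e_1+e_2+e_3+e_4+a_1+b_2+a_3+b_4\sim0 .$$

Suppose one of the S-disks has edges $e_k$ and $e_l$, where $k<l$. Each of its corners joins the end of one edge on $\partial_1$ to the end of the other edge on $\partial_2$. Since $\partial_1$ and $\partial_2$ run in opposite directions on $\partial M$, the rectangle with side $a_k+\dots+a_{l-1}$ has opposite side $b_k+\dots+b_{l-1}$. By $(*)$,

$$e_k+e_l+\sum_{k\le h<l}(a_h+b_h)\sim0 .$$

Add these relations for the two S-disks. However the four edges are paired, the result is

$$e_1+e_2+e_3+e_4+a_1+b_1+a_3+b_3\sim0 .$$

Adding this to the first relation gives $\partial_2=b_1+b_2+b_3+b_4\sim0$, a contradiction. □

**Lemma 4.** *Suppose that $p_i>0$ and that $\Gamma_i$ has two parallel non-loop edges. Then $p_i\ge2$, and $\Gamma_i$ has an S-disk whose edges lie in the same loop complement annulus of $\Gamma_j$.*

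*Proof.* There is a bigon of $\Gamma_i$ with non-loop edges $e$ and $e'$. Let $A\subset\partial M$ be the annulus spanned by its corners. The two edges have different labels, so in $\Gamma_j$ they are loops at different vertices.

Let $Q$ be either loop complement annulus of $\Gamma_j$. The ends of $e$ divide a component of $\partial T_j$ into two arcs. Let $a$ be the one that contains an arc of $\partial Q$, and define $a'$ in the same way for $e'$. Both $e\cup a$ and $e'\cup a'$ are isotopic to the core of $Q$, so $e+e'+a+a'\sim0$.

Consider the rectangle of the bigon that has $a$ as a side. Its opposite side $b$ is either $a'$ or the arc complementary to $a'$. In the second case $(*)$ would give $a'+b\sim0$, although $a'+b$ is a component of $\partial T_j$. Hence $b=a'$.

It follows that the corners of $\Gamma_i$ in $A$ match the edge endpoints on $a$, in order, with those on $a'$. On each of these arcs, the endpoints of the non-loop edges in $Q$ form a central block, with equally many loop endpoints on either side. The two central blocks have the same size, so they are matched with each other. This holds for both choices of $Q$, and the non-loop edges of $\Gamma_j$ are the loops of $\Gamma_i$. We conclude:

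> If a corner of $\Gamma_i$ in $A$ has one end on a loop of $\Gamma_i$, then so does its other end, and the two ends lie in the same loop complement annulus of $\Gamma_j$.

Now choose a corner of $\Gamma_i$ joining a non-loop edge to an endpoint $x$ of a loop. This corner cannot lie in $A$. So the other corner at $x$ lies in $A$, and it joins $x$ to another loop endpoint.

If $p_i=1$, the latter corner joins the two ends of a single loop. All $2(\Delta-1)\ge6$ non-loop edges of $\Gamma_i$ then lie in one loop complement annulus, contrary to Lemma 2(3). Hence $p_i\ge2$, and this corner belongs to an S-disk with the required property. □

**Lemma 5.** *We have $|m_1-m_2|=2$ and $p_1=p_2=2$. The four non-loop edges of each $\Gamma_i$ lie in a single loop complement annulus $Q_i$.*

*Proof.* Four consecutive loops at one vertex would bound two S-disks with no common edge, contradicting Lemmas 3 and 2(2). So $p_1,p_2\le3$. Since $p_1+p_2=\Delta$ is a positive multiple of 4, we get $\Delta=4$ and $p_1,p_2\ge1$. In particular $|m_1-m_2|=2$.

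If $p_j\ge2$, apply Lemma 3 to one S-disk at each vertex of $\Gamma_j$. This shows that $\Gamma_i$ satisfies the hypotheses of Lemma 4, and so $p_i\ge2$. At least one of $p_1,p_2$ is at least 2. Therefore both equal 2, and Lemma 4 applies to both graphs.

Thus some loop complement annulus $Q_i$ of $\Gamma_i$ contains both edges of an S-disk of $\Gamma_j$. These edges have the same label in $\Gamma_i$, so a third edge of $Q_i$ has an endpoint between them. By Lemma 2(3), $Q_i$ contains all four non-loop edges. □

Each component of $\partial T_i$ now consists of eight corners, and each component of $\partial Q_i$ consists of a loop and five corners. Orient both components of $\partial Q_i$ so that their corners run in the positive direction. The boundary orientation of $Q_i$ agrees with this on exactly one component, so the two oriented curves are homologous in $Q_i$. Let $c_i\in H_1(M)=\mathbf Z$ be their common class, that is, their linking number with $K$.

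**Lemma 6.** $2c_j=4c_i+m_j-3m_i$.

*Proof.* Let $D$ be an S-disk of $\Gamma_i$, with edges $e$ and $e'$. These are two of the four edges in $Q_j$, and they have the same label. So on each component of $\partial Q_j$ their ends are joined by an arc consisting of two corners. Call these arcs $a$ and $b$.

By Lemma 2(2), the simple closed curve $\sigma=a\cup e\cup b\cup e'$ does not bound a disk in $Q_j$. Orient it parallel to the two components of $\partial Q_j$. Then $\sigma$ has class $c_j$ and runs positively along both $a$ and $b$. Hence, in the positive direction, one of $a,b$ goes from $e$ to $e'$ and the other goes from $e'$ to $e$. The corners of $D$ therefore join the two initial points and the two terminal points of $a$ and $b$. So $a$ and $b$ are opposite sides of a rectangle $R$ of $D$, and $D\cup R$ is a Möbius band with boundary $\sigma$.

The midpoints of the two corners of $D$ are joined by the following two straight segments in $\partial M$, both oriented positively.

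- The midline $\rho$ of $R$ is parallel to $a$, and has displacement $\frac28 r_j$.
- The arc $\rho'\subset\partial T_i$ made of five corners of $Q_i$ and two half-corners of $D$ has displacement $\frac68 r_i$.

Join the same midpoints by an arc $\delta$ in $D$, oriented so that $\rho'+\delta$ is a cycle. This cycle is isotopic to a component of $\partial Q_i$, so its class is $c_i$. The core of the Möbius band is $\rho+\varepsilon\delta$ for some $\varepsilon=\pm1$. If $z\in\mathbf Z$ is its class, then $c_j=2z$.

The difference $z-\varepsilon c_i$ is represented by the cycle $\rho-\varepsilon\rho'$, which lies on $\partial M$. Its class there is

$$\tfrac14\,(r_j-3\varepsilon r_i)\in H_1(\partial M).$$

The coefficient $(m_j-3\varepsilon m_i)/4$ of $\mu$ must be an integer. By Lemma 5, $m_j+3m_i=4m_i\pm2$ is not divisible by 4, so $\varepsilon=1$. Thus $z=c_i+(m_j-3m_i)/4$, and the lemma follows from $2c_j=4z$. □

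*Proof of Theorem 1.* Reducing Lemma 6 modulo 3 gives

$$m_j\equiv-(c_1+c_2)\pmod 3\qquad\text{for } j=1,2.$$

So $m_1\equiv m_2\pmod3$, whereas $|m_1-m_2|=2$ by Lemma 5. This contradiction proves the theorem. □
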